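\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{nota}[Lemma]{}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\pdg}{P_{d,g}}
\newcommand{\Mgbar}{\overline{\mathcal M}_g}
\newcommand{\mgbar}{\overline M_g}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
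\DeclareMathOperator{\vol}{vol}

\title[The universal Picard variety in positive characteristic]{On the Kodaira dimension of the universal Picard variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Kodaira dimension of the universal Picard variety $\pdg$, for every degree $d$ and every genus $g\geq 2$, over an algebraically closed field of any characteristic $p\geq 5$. The main step is an extension theorem for pluricanonical forms across the wild quotient singularities of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Harris and Mumford \cite{HM}, the Kodaira dimension of a moduli space of curves has been computed in two steps. One constructs pluricanonical forms on the smooth locus of a modular compactification, and one shows by the Reid--Tai criterion that the singularities impose no condition on them. In characteristic $p$ the second step breaks down, because stable curves can have automorphisms of order divisible by $p$. Wild quotient singularities need not be log canonical, even when the quotients by all cyclic subgroups are (see \cite{Yam}).

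The aim of this paper is to overcome this difficulty for the universal Picard variety
$$\phi_d:\pdg\to M_g,$$
whose points are pairs of a smooth curve of genus $g$ and a line bundle of degree $d$ on it. In characteristic zero its Kodaira dimension is known.

\begin{Theorem}[\cite{Ver}, \cite{FV}, \cite{BFV}, \cite{CMKV}]\label{known}
In characteristic zero we have, for every $d$,
\begin{equation}\label{table}
\kappa(\pdg)=\begin{cases}
-\infty&\text{if } g\leq 9,\\
0&\text{if } g=10,\\
19&\text{if } g=11,\\
3g-3&\text{if } g\geq 12.
\end{cases}
\end{equation}
\end{Theorem}

The case $g\leq 9$ is due to Verra, and the case $d=g$ to Farkas and Verra. Bini, Fontanari and Viviani treated the degrees with $(d-g+1,2g-2)=1$, and Casalaina-Martin, Kass and Viviani removed this condition. Our main result extends the formula to positive characteristic, with a bound on $p$ that does not depend on $g$.

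\begin{Theorem}\label{main}
Formula \eqref{table} holds for every $d$ and every $g\geq 2$ over any algebraically closed field of characteristic different from $2$ and $3$.
\end{Theorem}

The Kodaira dimension is defined here by the ring $R(\pdg)$ of pluricanonical forms having no pole on any birational model, so no resolution of singularities is assumed (see \ref{kod}). It follows that $\pdg$ is not separably uniruled for $g\geq 10$. We do not settle the characteristics $2$ and $3$. There elliptic tails have wild automorphisms, and the estimates of Section \ref{sec-wild} do not apply.

Let us describe the strategy. We first identify the canonical ring. As usual, $\lambda$ and $\delta$ are the Hodge class and the total boundary class on the stack $\Mgbar$.

\begin{Theorem}\label{ring}
Assume that $g\geq 4$ and that the characteristic is not $2$ or $3$. For every $d$,
$$R(\pdg)=\bigoplus_{m\geq 0}H^0\big(\Mgbar,m(14\lambda-2\delta)\big).$$
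\end{Theorem}

The proof is given in Section \ref{sec-ring} and uses no compactification of $\pdg$. The order of a form along a divisor can be read from its integral over the $\F_q[[t]]$-arcs transversal to that divisor, and we estimate this integral along the fibration $\phi_d$. In Section \ref{sec-fib} we show that the volume of a fiber decays with the Artin conductor of the curve. This decay pays for all the wild monodromy on components of large genus. The remaining wild automorphisms are controlled in Section \ref{sec-wild} by their traces on the deformation space.

It remains to study a line bundle on $\Mgbar$. We do this in Section \ref{sec-iitaka}.

\begin{Theorem}\label{iitaka}
Assume that $g\geq 7$ and that the characteristic is not $2$ or $3$. The Iitaka dimension of $14\lambda-2\delta$ on $\Mgbar$ is given by the right hand side of \eqref{table}.
\end{Theorem}

The lower bounds specialize from characteristic zero. The upper bounds do not, and for them we construct suitable K3 surfaces in each characteristic. Theorems \ref{ring} and \ref{iitaka} give Theorem \ref{main} for $g\geq 7$. The remaining genera are covered by Proposition \ref{small}.

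Several ideas come from earlier work. Measuring a wild quotient by counting local Galois representations is the point of view of the wild McKay correspondence (\cite{Yas}, \cite{WY}), and the number $\binom r2$ in Lemma \ref{chain} is Yasuda's invariant of a Jordan block. The comparison of regular and stable models in Section \ref{sec-fib} is close to \cite{Tan} and \cite{EHN}. The use of pencils on K3 surfaces follows \cite{FP} and \cite{BFV}, and our surfaces are modeled on those used in genus $11$ by Mori and Mukai \cite{MM}.

Throughout, $k$ is an algebraically closed field of characteristic $p\neq 2,3$. We assume $g\geq 4$, except in Proposition \ref{small}, and we put $n=3g-3$. From \ref{val} to the end of Section \ref{sec-wild} we assume $p>0$.

\section{Preliminaries}

\begin{nota}\emph{The Kodaira dimension.}\label{kod}
Let $X$ be a variety over $k$. We denote by $R_m(X)$ the space of rational $m$-canonical forms that are regular on every smooth variety birational to $X$, complete or not. We put $R(X)=\bigoplus_m R_m(X)$. Then $\kappa(X)=\operatorname{trdeg}_kR(X)-1$, with $\kappa(X)=-\infty$ if $R(X)=k$ (cf. \cite{Luo}). If $X$ has a smooth projective model, these are its usual canonical ring and Kodaira dimension.

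The restriction of a divisorial valuation to a subfield containing $k$ is divisorial or trivial. Hence a dominant generically \'etale map $X'\dashrightarrow X$ pulls $R(X)$ back into $R(X')$.
\end{nota}

\begin{nota}\emph{The forms $\omega_s$.}
For a family $\pi$ of Gorenstein curves, put $\lambda_i=\det R\pi_*\omega_\pi^i$ and $\lambda=\lambda_1$. On $\Mgbar$ we have Mumford's isomorphism $\lambda_2=13\lambda-\delta$ (\cite[Thm. 5.10]{Mum}) and $K_{\Mgbar}=\lambda_2-\delta$ (\cite[\S 2]{HM}), both valid over $\Z$. We set
$$\Lambda:=14\lambda-2\delta=K_{\Mgbar}+\lambda=2\lambda_2-12\lambda.$$
Let $M^\circ\subset M_g$ be the locus of curves without automorphisms and let $P^\circ=\phi_d^{-1}(M^\circ)$. Then $P^\circ$ is a torsor under the relative Jacobian, so $K_{P^\circ}=\phi_d^*\Lambda$. The sections $s$ of $m\Lambda$ on $M^\circ$ therefore correspond bijectively to the $m$-canonical forms $\omega_s$ on $P^\circ$.

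Let $\UU_g$ be the stack of connected reduced local complete intersection curves of arithmetic genus $g$ with ample dualizing sheaf. We extend $\Lambda$ and $\delta$ to $\UU_g$ as $2\lambda_2-12\lambda$ and $13\lambda-\lambda_2$.
\end{nota}

\begin{Lemma}\label{hartogs}
The stack $\UU_g$ is smooth, and $\UU_g\setminus\Mgbar$ has codimension at least two. Every $s\in H^0(\Mgbar,m\Lambda)$ extends to $\UU_g$, and vanishes to order at least $8m$ along the divisor $\Delta_1\subset\Mgbar$ of elliptic tails.
\end{Lemma}

\begin{proof}
A reduced local complete intersection curve is unobstructed, and its deformation space is smooth over the product of those of its singularities. Present a singularity by $r-1$ equations in $\mathbb A^r$. Adding to them all polynomials of large bounded degree gives a versal family. Passing through a given point with a singularity worse than a node is a condition of codimension $(r-1)+2+1$. So the members with such a singularity have codimension at least two, and $s$ extends.

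General pencils of plane cubics, attached at a base point to a fixed pointed curve of genus $g-1$, sweep out $\Delta_1$. They have $\lambda=1$, $\delta_0=12$ and $\delta_1=-1$, hence $\Lambda=-8$. This gives the last assertion.
\end{proof}

\begin{nota}\emph{Valuations and differents.}\label{val}
We allow valuations to be scaled by positive real numbers. Let $w$ be a divisorial valuation, and let $x_1,\dots,x_r$ be coordinates at a general point of the corresponding divisor $\{x_1=0\}$. For a rational form $\eta=h\,x_1^{-1}dx_1\wedge\dots\wedge dx_r$ we put $A_w(\eta)=w(h)$.

Let a finite group $N$ act faithfully on a field $F$, preserving a discrete valuation $w$. Let $\mathfrak D$ be the different of $F/F^N$, and let $\pi,\pi_0$ be uniformizers of $F$ and $F^N$. The \emph{logarithmic different} is
\begin{equation}\label{logdiff}
\dd_N(w):=w(\mathfrak D)+w(\pi)-w(\pi_0)=\min_{y\in F^*}\big(w(\Tr_Ny)-w(y)\big),
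\end{equation}
where $\Tr_N=\sum_{\sigma\in N}\sigma$. The second equality is a restatement of \cite[III, Prop. 7]{Ser}. If $w$ is divisorial, $w_0$ is its restriction to $F^N$ and $\eta$ comes from $F^N$, then
\begin{equation}\label{hurwitz}
A_w(\eta)=A_{w_0}(\eta)+\dd_N(w).
\end{equation}

We will use the following form of Fedder's test \cite{Fed}. The letter $Q$ always denotes a power of $p$, and $\m^{[Q]}$ is the ideal generated by the $Q$-th powers of the elements of $\m$.
\end{nota}

\begin{Lemma}\label{fedder}
Let $(\OO,\m)$ be the local ring of a smooth variety at a closed point, $\eta$ a generator of its canonical module, and $w$ a divisorial valuation which is non-negative on $\OO$. If $h\in\OO\setminus\m^{[Q]}$, then $w(h)\leq (Q-1)A_w(\eta)$.
\end{Lemma}

\begin{proof}
We may take $\eta=\bigwedge dz_i$ for local coordinates $z_i$. Some monomial $\prod z_i^{\beta_i}$ with all $\beta_i<Q$ occurs in $h$. The Cartier operator $\mathsf C$, iterated $\log_pQ$ times, sends $h\prod z_i^{Q-1-\beta_i}\eta$ to a unit times $\eta$. In the coordinates $x_i$ above one sees that $A_w(\mathsf C\eta')\geq A_w(\eta')/p$ for every form $\eta'$. Hence $QA_w(\eta)\geq w(h)+A_w(\eta)$.
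\end{proof}

\begin{nota}\emph{Integration over local fields.}
Let $K=\F_q((t))$, where $q$ runs over the powers of a fixed $q_0$. The valuation $v$ is normalized by $v(t)=1$ on all extensions of $K$. We put $|\cdot|=q^{-v(\cdot)}$ and give $\OO_K$ volume one. Constants in $O(\cdot)$ never depend on $q$.
\end{nota}

\begin{Lemma}\label{volume}
Let $X'\to X$ be an \'etale map of smooth $n$-dimensional varieties over $\F_{q_0}$, and let $z_1,\dots,z_n$ be regular functions on $X'$. For $L/K$ separable of bounded degree, let $Z$ be the $K$-analytic manifold of points of $X'(L)$ lying over $X(K)$. The following bounds are uniform in $L$, $\ell_i$ and $a_i$.
\begin{enumerate}[(i)]
\item For $K$-linear maps $\ell_i:L\to K$, the subset of $Z$ where all $|\ell_i(z_i)|\leq 1$ has volume $O(1)$ for $|\bigwedge d\ell_i(z_i)|$.
\item For real numbers $a_i$, the subset of $Z$ where all $v(z_i)\geq a_i$ has volume $O(q^{-\sum a_i})$ for $|\bigwedge dz_i|$.
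\end{enumerate}
\end{Lemma}

\begin{proof}
The manifold $Z$ is the set of $K$-points of a form of the $[L:K]$-fold fiber power of $X'$ over $X$. Over $\ov K$, the function $\ell_i(z_i)$ is a linear combination of the pull-backs of $z_i$ from the factors. By B\'ezout's theorem, the fibers of $(\ell_i(z_i))_i:Z\to K^n$ have a bounded number of isolated points. So (i) follows from the change of variables formula.

For (ii), write $z_i=\sum_j\ell_{ij}(z_i)b_{ij}$, where $(b_{ij})_j$ is an $\OO_K$-basis of $\{y\in L:v(y)\geq a_i\}$. Then expand $\bigwedge dz_i$ and apply (i).
\end{proof}

Let $G$ be a finite group with a normal Sylow $p$-subgroup. The \emph{type} of a continuous homomorphism $\rho:\Gal_K\to G$ is the family $(I^u)_{u\geq0}$ of images of the ramification groups in the upper numbering. Thus $I=I^0$ is the inertia and $I^{0+}$ is the wild inertia.

\begin{Lemma}\label{count}
The number of homomorphisms of a given type is $O(q^h)$, where
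$$h=\sum_{u>0}\big\lceil(1-\tfrac1p)u\big\rceil\log_p[I^u:I^{u+}]\ \leq\ \log_p|I^{0+}|+\int_0^\infty\log_p|I^u|\,du.$$
\end{Lemma}

\begin{proof}
We may assume that $\rho$ is onto. There are $O(1)$ choices for $\rho$ modulo $I^{0+}$, since the tame Galois group has two generators. We lift $\rho$ along a chief series of $G$ refining $(I^u)$. Let $A$ be a factor of this series between $I^{u+}$ and $I^u$. It is an irreducible $\F_p[G]$-module, so $\Gal_K$ acts on it through a group $T=\Gal(K'/K)$ of order prime to $p$.

Two lifts differ by a cocycle with values in $A$ which vanishes on $\Gal_K^{u+}$. Put $K'_a=\{y\in K':v(y)\geq -a\}$ and $\wp(y)=y^p-y$. By Artin--Schreier theory, the classes of these cocycles inject into $(A\otimes K'_u/\wp K'_{u/p})^T$. The map $\wp$ is injective on polar parts and bijective on the maximal ideal. So, up to a bounded factor, this group has the order of $(A\otimes K'_u/K'_{u/p})^T$. The latter is an $\OO_K$-module with at most $\dim A$ generators, and it is killed by $t^{\lceil u-u/p\rceil}$.
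\end{proof}

\section{The fibration $\phi_d$ over a local field}\label{sec-fib}

The aim of this section is to bound the volume of the fibers of $\phi_d$. Let $C$ be a smooth curve of genus $g$ over $K$, and let $s\in H^0(\Mgbar,m\Lambda)$ be defined over $\F_q$ and non-zero at $C$. Choose a finite Galois extension $L/K$ over which $C$ has a stable model $\mathcal C$, and a generator $\theta$ of $\det H^0(\omega_{\mathcal C/\OO_L})$. We consider four non-negative numbers:
\begin{itemize}
\item $\epsilon$, the sum of $v(\tau)$ over the geometric nodes $xy=\tau$ of $\mathcal C$;
\item $\nu=v(s(\mathcal C))/m$;
\item the base change conductor $c=v(\theta/\theta_0)$, where $\theta_0$ generates the invariant volume forms on the N\'eron model of the Jacobian of $C$ over $\OO_K$;
\item the conductor exponent $f$ of $H^1(C_{\ov K},\Q_\ell)$, that is, the codimension of the inertia invariants plus the Swan conductor.
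\end{itemize}

\begin{Proposition}\label{fiber}
\begin{enumerate}[(i)]
\item The volume of $\Pic^d_{C/K}(K)$ for $|\theta|$ is at most $4^g(2g)^{12c+\epsilon}q^{-c}$.
\item If $f\geq5$, then $c+\nu+\epsilon\geq (f+3)/12$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The four numbers can be computed over the completed maximal unramified extension of $K$, and we work there at first. Let $\X$ be the minimal regular model, with special fiber $\sum_{i=1}^rN_iF_i$. Let $c_j$ be the valuation of the ratio of a generator of $\lambda_j(\mathcal C)$ to a generator of $\lambda_j(\X)$.

By \cite[Thm. 3.1]{LLR}, the map from $H^1(\X,\OO_\X)$ to the Lie algebra of the N\'eron model has kernel and cokernel of the same length. Hence $c_1=c$. Mumford's isomorphism trivializes $13\lambda-\lambda_2$ on the generic fiber. This trivialization has order $\epsilon$ with respect to $\mathcal C$. By Saito's theorem \cite[Thm. 1]{Sai}, its order $\Delta$ with respect to $\X$ is the Euler characteristic of the special fiber, minus that of $C_{\ov K}$, plus the Swan conductor. The $H^1$ of the special fiber injects into the inertia invariants of $H^1(C_{\ov K})$. Therefore
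\begin{equation}\label{saito}
\epsilon+13c-c_2=\Delta\geq f+r-1.
\end{equation}

We claim that
\begin{equation}\label{kappa}
c_2-c\geq 2\sum_i(N_i-1)\,\omega_\X\cdot F_i.
\end{equation}
Put $e=[L:K]$. Take a regular model $\mathcal Y$ over $\OO_L$ with maps $\alpha:\mathcal Y\to\X$ and $\beta:\mathcal Y\to\mathcal C$, and write $\alpha^*\omega_\X=\beta^*\omega_{\mathcal C}(Z)$ with $Z$ vertical. The bundle $\lambda_2-\lambda$ is the Deligne pairing $\langle\omega,\omega\rangle$, and $Z^2\leq0$. So
$$e(c_2-c)=2Z\cdot\alpha^*\omega_\X-Z^2\geq 2\,\alpha_*Z\cdot\omega_\X.$$
Let $F'$ be a component of the special fiber of $\mathcal Y$, of multiplicity $N'$, which dominates $F_i$. Let $w$ be its valuation, extending $v$. Let $\eta_\X,\eta_{\mathcal C},\eta_{\mathcal Y}$ generate the three relative dualizing sheaves along $F'$. A nodal model is log canonical with respect to its special fiber, so $w(\eta_{\mathcal C}/\eta_{\mathcal Y})\geq \frac1e-\frac1{eN'}$. Let $H\subset\Gal(L/K)$ be the stabilizer of $w$. By transitivity of dualizing sheaves,
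$$w(\eta_\X/\eta_{\mathcal Y})=\Big(\dd_H(w)+\frac1{N_i}-\frac1{eN'}\Big)-\Big(\dd_{\Gal(L/K)}(v)+1-\frac1e\Big).$$
Taking $y\in L$ in \eqref{logdiff} shows that $\dd_H(w)\leq\dd_{\Gal(L/K)}(v)$. Hence $w(\eta_{\mathcal C}/\eta_\X)\geq1-1/N_i$. It follows that $\alpha_*Z\geq e\sum(N_i-1)F_i$. Since $\omega_\X$ is nef, this proves \eqref{kappa}. Adding \eqref{saito} and \eqref{kappa}, we get
\begin{equation}\label{noether}
12c+\epsilon\geq f+r-1+2\sum_i(N_i-1)\,\omega_\X\cdot F_i.
\end{equation}

(i) By Raynaud's description of the component group $\Phi$ of the N\'eron model (\cite[\S 9.6]{BLR}), $|\Phi|$ is at most a principal minor of size $r-1$ of the matrix $(-F_i\cdot F_j)$. We have $-F_i^2\leq2g$, so Hadamard's inequality and \eqref{noether} give $|\Phi|\leq(2g)^{r-1}\leq(2g)^{12c+\epsilon}$. Over the original field $K$, the group $\Pic^0_{C/K}(K)$ has volume at most $4^g|\Phi|$ for $|\theta_0|$. The set $\Pic^d_{C/K}(K)$ is empty or a translate of it.

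(ii) Suppose that some $F_i$ has $N_i\geq2$ and $\omega_\X\cdot F_i>0$. Then the right hand side of \eqref{noether} is at least $f+3$. This is clear for $r\geq2$, and for $r=1$ the last term is at least $2g-2$.

Otherwise, contract the components with $\omega_\X\cdot F_i=0$. The resulting model has rational double points, so it has the same lattices $\lambda_j$ as $\X$. Its special fiber is a reduced local complete intersection with ample dualizing sheaf. It is thus an integral point of $\UU_g$, where $s$ is regular by Lemma \ref{hartogs}. This means that $\nu+2c_2-12c\geq0$. By \eqref{saito} we get $\nu+14c+2\epsilon\geq2f$. Hence $c+\nu+\epsilon\geq f/7\geq(f+3)/12$.
\end{proof}

\section{The wild singularities of $\mgbar$}\label{sec-wild}

The purpose of this section is to study the action of $p$-groups on the deformations of a stable curve $C_0$ of genus $g$. Put $\Gamma=\Aut(C_0)$. \'Etale locally on $\mgbar$ we have $\Mgbar=[U/\Gamma]$, where $U$ is smooth and affine and $C_0$ corresponds to a fixed point $0\in U$ (\cite[Lemma 2.2.3]{AV}). We choose $U$ connected and so small that $K_U$ has a generator $\eta$ and the boundary is $\{\prod_e\tau_e=0\}$. Here $e$ runs over the nodes of $C_0$, and $\tau_e$ is a smoothing parameter of $e$.

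A component of $C_0$ is called \emph{large} if its geometric genus is at least $50$. For $H\subset\Gamma$, we denote by $b(H)$ the codimension of the invariants of $H$ in $H^1(C_0,\Q_\ell)$.

We will use two facts on a $p$-group $H\neq1$ acting faithfully on a smooth curve $D$ of genus $\gamma\geq2$. First, over a branch point $x$, the different exponent $d_x$ and the ramification index $e_x$ satisfy $d_x\geq2e_x-2\geq\frac85e_x$. Second,
\begin{equation}\label{sticht}
|H|\leq\frac{4p}{(p-1)^2}\,\gamma^2\qquad\text{if $H$ fixes a point of $D$}
\end{equation}
by \cite[Satz 1]{Sti}. If $D/H=\PP^1$ and there is only one branch point, then $H$ fixes a point, since otherwise $H$ would have an unramified quotient of order $p$. In all other cases the Hurwitz formula gives $|H|\leq2\gamma-2$.

\begin{Lemma}\label{large}
Let $H\subset\Gamma$ be a $p$-group which acts on the union of the large components through a faithful quotient $\ov H\neq1$. Then $b(H)\geq12\log_p|\ov H|+9$.
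\end{Lemma}

\begin{proof}
The space $H^1(C_0)$ surjects onto the $H^1$ of the normalization. So it is enough to treat one orbit, consisting of $j$ smooth curves of genus $\gamma\geq50$. Let the stabilizer of one of them act on it through a group of order $p^a$. By the facts above, $a\leq\log_5(5\gamma^2/4)\leq\gamma/10$. If $a>0$, the Hurwitz formula shows that the invariants in the $H^1$ of this curve have codimension $b_0\geq\frac45(2\gamma-2)\geq12a+9$. For the whole orbit the codimension is $2\gamma(j-1)+b_0$, while $\log_p|\ov H|\leq ja+(j-1)/4$. We conclude because $2\gamma\geq12a+12$.
\end{proof}

We turn to the other components. Let $(D,\Sigma)$ be the normalization of a component of $C_0$, marked by the preimages of the nodes. Let $(R_D,\m)$ be its universal deformation ring.

\begin{Lemma}\label{component}
Assume that $D$ has genus $\gamma<50$, and let $H$ be a $p$-group of automorphisms of $D$ fixing $\Sigma$ pointwise. Let $\Psi$ be the tensor product, over $R_D$, of the cotangent lines at some of the marked points. Define an ideal $\mathfrak a$ by $\mathfrak a\Psi=R_D\cdot\Tr_H(\Psi)$. Then there is a constant $c_0\geq1$ such that $\mathfrak a^{Q-c_0}\not\subset\m^{[Q]}$ for all large $Q$.
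\end{Lemma}

\begin{proof}
We may assume $H\neq1$. Then $\gamma\geq2$, because $p\geq5$. Put $V=H^0(D,\omega_D^2)\subset\m/\m^2$, and let $J\subset\Sym V$ be the ideal generated by the traces. The group $H$ acts trivially on $\Psi/\m\Psi$, so every non-zero homogeneous trace is the leading form of an element of $\mathfrak a$. It is therefore enough to prove the assertion for $J$. We do so in all cases but the last.

The trace on $V$ is dual to the pull-back $H^1(D/H,\mathcal T)\to H^1(D,T_D)$, where $\pi:D\to D/H$ is the quotient map and
$$\mathcal T=(\pi_*T_D)^H=T_{D/H}\Big(-\sum_x\lceil d_x/e_x\rceil x\Big).$$
The maps $\sigma-1$ embed $\pi_*T_D/\mathcal T$ in a sum of copies of $\pi_*T_D$. So this sheaf has no sections, and the pull-back is injective. If $H^1(\mathcal T)\neq0$, then $J$ contains a non-zero linear form and we are done.

Otherwise $D/H=\PP^1$ and $\sum\lceil d_x/e_x\rceil\leq3$. So there is a single ramification point $\infty\in D$, and it is fixed by $H$. Its lower ramification groups satisfy
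\begin{equation}\label{hkg}
2\gamma=\sum_{i\geq2}(|H_i|-1)\leq|H|+2.
\end{equation}
If $H_2=H$, this forces $H_3=1$ and $|H|=2\gamma+1$. We distinguish four cases.

\smallskip
\underline{Case 1}: $H_2\neq H$. All the jumps are congruent to $1$ modulo $p$ (\cite[IV, Prop. 11]{Ser}), so $2\gamma\geq p(|H_2|-1)$. Hence $|H_2|=p\leq7$. By \eqref{hkg} the curve $D/H_2$ is rational. So $D$ is given by $y^p-y=F(x)$ with $\deg F=1+lp$, where $2\gamma=lp(p-1)$ and $l<p$. The group $H/H_2$ acts on $x$ by a group $A\subset k$ of translations.

Suppose $l>1$. For $\alpha\in A$ we have $F(x+\alpha)-F(x)\in\wp k[x]$, so the coefficient of $x^{1+(l-1)p}$ in this difference vanishes. This coefficient is a polynomial of degree $p$ in $\alpha$ (cf. \cite{LM}). Thus $|H|\leq p^2<2\gamma-2$, contradicting \eqref{hkg}. So $l=1$, and $|A|\leq p^2$ by \eqref{sticht}. The elements of $H$ have the form
$$\sigma:(x,y)\mapsto(x+\alpha,\ y+\beta x+\xi),$$
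where $\alpha\in A$ determines $\beta$, and $\xi$ then runs over a coset of $\F_p$.

The elements $z_{ij}=x^iy^j\,dx^2$ with $j<p$ and $i+j\leq2p-4$ are independent and span an $H$-stable subspace of $V$. Order them first by $j$ and then by $i$. Fix $(a,b)$ and work modulo the variables preceding $z_{ab}$. Then $\sigma z_{a+i,b+j}$ has degree at most $j$ in $\xi$. The coefficient of $\xi^j$ is a polynomial in $\alpha$ alone, with top term $\binom{a+i}{i}\binom{b+j}{j}\alpha^iz_{ab}$.

The sum of the $r$-th powers of the elements of a coset of a finite subgroup $B\subset k$ vanishes for $r<|B|-1$, and is a non-zero constant for $r=|B|-1$. It follows that $\Tr_H(\prod_{\mu=1}^{r}z_{a+i_\mu,b+j_\mu})$ is a non-zero multiple of $z_{ab}^r$ modulo the preceding variables, provided that $\sum i_\mu=|A|-1$, $\sum j_\mu=p-1$ and
$$0\leq i_\mu\leq p-1-a,\qquad 0\leq j_\mu\leq p-1-b,\qquad i_\mu+j_\mu\leq2p-4-a-b.$$
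Distributing the exponents cyclically among the factors, we can achieve this with $r$ equal to
$$r_{ab}=\Big\lceil\max\Big\{\frac{p^2-1}{p-1-a},\ \frac{p-1}{p-1-b},\ \frac{p^2+p-2}{2p-4-a-b}\Big\}\Big\rceil.$$
For $0\leq a\leq2$ and $0\leq b\leq3$, the matrix $(r_{ab})$ is
$$\begin{pmatrix}6&6&7&10\\8&8&10&14\\12&12&14&28\end{pmatrix}\text{ if }p=5,\qquad
\begin{pmatrix}8&8&8&8\\10&10&10&10\\12&12&12&12\end{pmatrix}\text{ if }p=7.$$
In both cases $\sum1/r_{ab}>1$. Multiply these twelve traces, raised to the powers $\lfloor(Q-1)/r_{ab}\rfloor$. For large $Q$ the product lies in $J^Q$, and its lexicographically smallest monomial has all exponents less than $Q$.

\smallskip
\underline{Case 2}: $H_2=H$ and $|H|\geq11$. Let $\sigma\in H$ have order $p$. The genus $\gamma'$ of $D/\langle\sigma\rangle$ satisfies $2\gamma'+1=|H|/p$, and $\dim V^\sigma=3\gamma'-3+\lfloor6-6/p\rfloor$. So the fixed space of $\sigma$ in $V^\vee$ has codimension at least
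$$\tfrac32|H|\big(1-\tfrac1p\big)-5\ \geq\ |H|-1=:r.$$
Choose an $r$-dimensional subspace $W\subset V^\vee$ which meets all these fixed spaces only in $0$. Every point of $\PP(W)$ has an orbit of $r+1$ points. Hence some product of $r$ linear forms has a trace which does not vanish at this point. So the restriction of $J$ to $W$ contains a regular sequence of $r$ forms of degree $r$. For a suitable constant $c_0$, the restriction of $J^{Q-c_0}$ then contains all forms of degree $(Q-1)r$. One of them is the $(Q-1)$-th power of the product of the coordinates of $W$.

\smallskip
\underline{Case 3}: $H_2=H$ and $|H|=7$. Then $D$ is the curve $y^2=x^7-x$, and $H$ acts by translating $x$. With $z_i=x^i(dx/y)^2$ for $0\leq i\leq4$, we find $\Tr_H(z_4^2)=-12z_0z_2-16z_1^2$. Its $(Q-1)$-th power contains the monomial $(z_0z_2)^{Q-1}$.

\smallskip
\underline{Case 4}: $H_2=H$ and $|H|=5$. Then $D$ is the curve $y^2=x^5-x$ and $\Sigma=\{\infty\}$. Let $\mathcal W=\{\zeta=0\}$ be the smooth divisor in the deformation space where the marked point is a Weierstrass point. Its conormal bundle is the cotangent line $\psi$. Let $z$ be a generator of $\Psi$ if $\Psi=\psi$, and let $z=\zeta$ if $\Psi$ is trivial. For a generator $\sigma$ of $H$, write $\sigma^iz=u_iz$. In both cases $\zeta\sum_iu_i\in\mathfrak a$.

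Over $\mathcal W$ the curve is $y^2=\prod_{i\in\F_5}(x-x_i)$, normalized by $x_0=0$ and $x_1=1$. The automorphism $\sigma^i$ shifts the indices and replaces $x$ by $(x-x_i)/(x_{i+1}-x_i)$. Write $x_{i+1}-x_i=1+t_i$. Then $t_0=0$, $\sum t_i=0$, and $t_1,t_2,t_3$ are coordinates on $\mathcal W$. Choose $z$ so that its square induces the generator $1/x$ of $\psi^2|_{\mathcal W}$. On $\mathcal W$ we then have
\begin{equation}\label{genus2}
u_i=(1+t_i)^{1/2},\qquad \sum_iu_i=-\tfrac18\big(t_1^2+t_2^2+t_3^2+(t_1+t_2+t_3)^2\big)+\cdots.
\end{equation}
This quadratic form has rank three, so it equals $z_0z_2+z_1^2$ in suitable coordinates. Hence $(\zeta\sum u_i)^{Q-1}\notin\m^{[Q]}$.
\end{proof}

We can now put the components together. In the rest of this section, $w$ is a divisorial valuation of $k(U)$ which is non-negative on $\OO_{U,0}$, and $\epsilon=\sum_ew(\tau_e)$.

\begin{Proposition}\label{trace}
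Let $N\subset\Gamma$ be a $p$-group which preserves $w$ and is the identity on every large component. Then $A_w(\eta)-\dd_N(w)\geq\epsilon$.
\end{Proposition}

\begin{proof}
Let $N_0\subset N$ be the subgroup fixing every node. A permutation group of odd order admits a subset with trivial setwise stabilizer (\cite{Glu}). So there is a set $S$ of nodes whose stabilizer in $N$ is $N_0$. Put $\tau_S=\prod_{e\in S}\tau_e$ and $\tau'=\prod_{e\notin S}\tau_e$.

Since $p$ is odd, $N_0$ preserves all branches and all components. Let $N_D$ be its image in $\Aut(D,\Sigma)$, so that $N_0\subset\prod_DN_D\subset\Gamma$. Let $R$ be the completion of $\OO_{U,0}$, and let $\mathfrak t$ be the ideal generated by all the $\tau_e$. Then $R/\mathfrak t=\widehat\bigotimes R_D$ and $\tau_SR/\tau_S\mathfrak t=\widehat\bigotimes\Psi_D$, where $\Psi_D$ is the product of the cotangent lines at the points lying over $S$.

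Apply Lemma \ref{component} to all the $D$ with $N_D\neq1$. Every trace for $\prod N_D$ is also a trace for $N_0$. So, for large $Q$ and $r=Q-c_0$, we find $y_1,\dots,y_r\in\tau_SR$ such that
$$\Tr_{N_0}y_i\equiv\tau_Sh_i\pmod{\tau_S\mathfrak t},\qquad h_1\cdots h_r\notin\m^{[Q]}+\mathfrak t.$$
Complete the $\tau_e$ to a system of coordinates, and take the $h_i$ to be series in the other coordinates. Give $\tau_e$ weight $1$ if $e\in S$ and weight $2$ otherwise, and give the other coordinates weight $0$. If $\sigma\in N\setminus N_0$, then $\sigma\tau_S$ has larger weight than $\tau_S$. So the part of lowest weight of
$$h=\prod_{i=1}^r\tau'\,\Tr_Ny_i$$
is $(\tau'\tau_S)^rh_1\cdots h_r$, and $h\notin\m^{[Q]}$. By approximation we may take $y_i\in\tau_S\OO_{U,0}$. Now \eqref{logdiff} and Lemma \ref{fedder} give
$$r\big(\epsilon+\dd_N(w)\big)\leq w(h)\leq(Q-1)A_w(\eta).$$
We conclude by letting $Q\to\infty$.
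\end{proof}

For the wild automorphisms with the smallest values of $b$, we need special coordinates.

\begin{Lemma}\label{chain}
Let $I=\langle\sigma\rangle\rtimes T\subset\Gamma$ preserve $w$, where $\sigma$ has order $p$ and $T$ is cyclic of order prime to $p$. Assume that $p\leq7$ and $b(\langle\sigma\rangle)=p-1$. Then we can write
$$\eta=h\,dz\wedge d(\sigma z)\wedge\dots\wedge d(\sigma^{r-1}z)\wedge dz_{r+1}\wedge\dots\wedge dz_n,$$
where $z$ is an eigenfunction of $T$ and
$$\binom r2\geq\frac32(p-1),\qquad w(h)+r\,w(z)+\sum_{i>r}w(z_i)\geq\epsilon.$$
\end{Lemma}

\begin{proof}
Suppose that $\sigma$ moves a node $e$. Then $(\sigma-1)^{p-1}d\tau_e\neq0$ at $0$, and the same holds for some $T$-eigencomponent $z$ of $\tau_e$. The $p$ functions $\sigma^iz$ can replace $p$ of the coordinates $\tau_{e'}$ with $e'\in Ie$. Moreover $w(z)\geq w(\tau_e)=w(\tau_{e'})$. We take $r=p$, and $h$ is a unit.

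Suppose now that $\sigma$ fixes all nodes. By the Hurwitz formula, the condition $b=p-1$ forces $\sigma$ to be non-trivial on exactly one component. This component is a tail $y^2=x^p-x$ attached at $\infty$.

If $p=7$, the elements $z_0,\dots,z_4$ of Case 3 above span a Jordan block of size five. So there is a $T$-eigenfunction $z$ such that $z,\dots,\sigma^4z$ and all the $\tau_e$ are part of a system of coordinates. We take $r=5$, and $h$ is a unit.

If $p=5$, let $z$ be a smoothing parameter of the node of the tail which is an eigenfunction of $T$. Put $u_i=\sigma^iz/z$. We restrict to the locus $\mathcal W$ of Case 4, leaving the rest of $C_0$ undeformed. For the generator of $\psi$ used in \eqref{genus2}, $du_1$ generates the cotangent space of $\mathcal W$ as a $\sigma$-module. A change of generator alters $du_1$ by an element of the image of $\sigma-1$, so this remains true for $z$. Hence $u_1-1,u_2-1,u_3-1$, together with $z$ and the other $\tau_e$, are part of a system of coordinates. Since
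$$dz\wedge du_1\wedge du_2\wedge du_3=z^{-3}\,dz\wedge d(\sigma z)\wedge d(\sigma^2z)\wedge d(\sigma^3z),$$
we can take $r=4$, with $h$ equal to $z^{-3}$ times a unit.
\end{proof}

\section{The canonical ring of $\pdg$}\label{sec-ring}

The aim of this section is to prove Theorem \ref{ring}. For tame automorphisms we rely on the computation of Harris and Mumford.

\begin{Theorem}[{\cite[Thm. 2]{HM}}]\label{tame}
Let $\sigma$ be an automorphism of order $r>1$, prime to $p$, of a stable curve $C_0$ of genus $g\geq4$. Let $\zeta$ be a primitive $r$-th root of unity, and let $\zeta^{a_i}$, with $0\leq a_i<r$, be the eigenvalues of $\sigma$ on the cotangent space of $\Mgbar$. Then either $\sum a_i/r\geq1$, or $C_0\in\Delta_1$ and $r\leq6$.
\end{Theorem}

This is proved in \cite{HM} over $\mathbb C$. In characteristic $p$, linearize $\sigma$ on the deformation space of $C_0$ over the Witt vectors. The origin is a lift of $(C_0,\sigma)$ to characteristic zero with the same exponents $a_i$, so the statement carries over.

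\begin{proof}[Proof of Theorem \ref{ring}]
An element of $R_m(\pdg)$ is regular on $P^\circ$, so it equals $\omega_s$ for a section $s$ over $M^\circ$. Let $U\to\Mgbar$ be \'etale. The relative Picard space of degree $d$ is smooth and surjective over $U$, and its canonical bundle is the pull-back of $\Lambda$. It maps to $\pdg$ by a generically \'etale rational map. By \ref{kod}, $s$ is regular on $U$.

Conversely, let $0\neq s\in H^0(\Mgbar,m\Lambda)$ with $m>0$. Let $Y$ be a smooth variety, $E\subset Y$ a smooth prime divisor, and $Y\setminus E\to P^\circ$ an \'etale map. We must show that $\ord_E\omega_s\geq0$. We are free to replace $Y$ by an \'etale neighborhood of the generic point of $E$. So we may assume that $Y\to\mgbar$ is a morphism.

A counterexample spreads out over a finitely generated $\Z[1/6]$-algebra, and specializes to a counterexample at a general closed point. Hence we may assume that $k=\ov\F_p$ with $p\geq5$. If $E$ dominates $\mgbar$, then $E$ has a center on the smooth variety $P^\circ$, because $P^\circ\to M^\circ$ is proper, and there is nothing to prove. We assume from now on that it does not.

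\smallskip
\underline{Step 1}: the local model. Let $C_0$ be a general point of the image of $E$, and take $U$, $\Gamma$, $\eta$, $\tau_e$ as in Section \ref{sec-wild}. Let $W\subsetneq U$ be the reduced preimage of the closure of the image of $E$. We may assume that $W$ is smooth and irreducible, and that all the $\tau_e$ vanish on it. We may also assume that $Y$ maps to $U/\Gamma$.

Let $Y'$ be the normalization of $Y$ in a component of the induced $\Gamma$-torsor over $Y\setminus E$. It is a Galois cover with group $G\subset\Gamma$, and it maps $G$-equivariantly to $U$. After a further \'etale localization, there is only one divisor $E'$ over $E$, and $G$ is its inertia group. So $G$ has a normal Sylow $p$-subgroup with cyclic quotient, and $G$ fixes $W$ pointwise.

Let $w$ be the valuation of $E'$, scaled so as to extend $\ord_E$. Its restriction to $k(U)$ is divisorial and $G$-invariant, with center $W$. Put $\epsilon=\sum w(\tau_e)$ and $\nu=w(s)/m$.

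We will use finitely many non-zero rational functions on $U$, depending only on the subgroups of $G$. We shrink $Y$ so that they have no zeros or poles on $Y'\setminus E'$. We choose $q_0$ so that everything is defined over $\F_{q_0}$.

\smallskip
\underline{Step 2}: the integral. Let $\mathcal A\subset Y(\OO_K)$ be the set of arcs meeting $E$ transversally. Then
$$\int_{\mathcal A}|\omega_s|^{1/m}=|E(\F_q)|\,q^{-\dim Y}(1-q^{-1})\,q^{-\ord_E(\omega_s)/m}\sim q^{-1-\ord_E(\omega_s)/m}$$
as $q\to\infty$, by the Lang--Weil estimate. It is therefore enough to show that this integral is $O(q^{-1})$.

An arc in $\mathcal A$, together with a lift to $Y'$, determines a homomorphism $\rho:\Gal_K\to G$. The lift is defined over the field $L$ cut out by $\rho$. Each of our functions $h$ satisfies $v(h)=w(h)$ on the lift. In particular, the curve $C/K$ attached to the arc has the invariants $\epsilon$ and $\nu$ of Step 1. The discriminant of $L$ is bounded in terms of the discriminant of $Y'\to Y$. So only finitely many types $(I^u)$ occur, independently of $q$, and we may treat one type at a time.

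The stable reduction of $C$ is a fiber over $W$. The family over $W$ has a constant number of nodes, so the $H^1$ of this fiber is isomorphic to $H^1(C_0,\Q_\ell)$ as a representation of $G$. It injects into $H^1(C_{\ov K},\Q_\ell)$, compatibly with inertia. Hence the conductor of $C$ satisfies
$$f\geq f_0:=b(I)+\int_0^\infty b(I^u)\,du.$$
The integral here is a Swan conductor, so it is an integer. The group $\Gamma$ acts faithfully on $\Pic^0(C_0)$ (\cite[Thm. 1.13]{DM}). Thus it acts faithfully on $H^1(C_0,\Q_\ell)$, with a rational character. If $I^{0+}\neq1$, it follows that $b(I^{0+})\geq p-1$ and $f_0\geq b(I^{0+})+1\geq5$.

Let $\mathcal S\subset M^\circ(K)$ be the image of the arcs of the given type. Let $\vol(\mathcal S)$ be its volume for $|\eta|$, a measure which does not depend on the choice of integral lifts to $U$. The map $\mathcal A\to P^\circ(K)$ is a local isomorphism with fibers of bounded size. We apply Fubini's theorem to $\phi_d$ and use Proposition \ref{fiber}, noting that the bound in its part (i) decreases with $c$ when $q$ is large. The contribution of the type to the integral is then
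\begin{gather}
O\big(q^{-\nu}\vol(\mathcal S)\big)\quad\text{in all cases},\label{b1}\\
O\big(q^{\epsilon-(f_0+3)/12}\vol(\mathcal S)\big)\quad\text{if }I^{0+}\neq1.\label{b2}
\end{gather}

\smallskip
\underline{Step 3}: tame types. Assume $I^{0+}=1$. There are $O(1)$ homomorphisms $\rho$.

If $I=1$, choose coordinates $z_i$ at $0$ with $z_1$ vanishing on $W$. Then $v(z_1)$ is a positive integer, and Lemma \ref{volume} gives $\vol(\mathcal S)=O(q^{-1})$.

If $I=\langle\sigma\rangle$ has order $r>1$, let $\sigma$ act by $\zeta$ on a uniformizer of $L$. Choose coordinates $z_i$ at $0$ with eigenvalues $\zeta^{a_i}$, where $0\leq a_i<r$. Then $v(z_i)\geq a_i/r$, so $\vol(\mathcal S)=O(q^{-\sum a_i/r})$. If $\sum a_i/r<1$, Theorem \ref{tame} gives $r\leq6$ and a node $e$ of type $\Delta_1$. Then $w(\tau_e)\geq1/6$, and $\nu\geq8/6$ by Lemma \ref{hartogs}. In every case \eqref{b1} is $O(q^{-1})$.

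\smallskip
\underline{Step 4}: wild types with $f_0\geq9$. Let $N$ be the group of $p$-elements of $G$ which are the identity on every large component. It is normal in $G$. Let $x_1,\dots,x_n\in k(U)^N$ be coordinates at a general point of the divisor $\{x_1=0\}$ defined by the restriction of $w$. Write $\eta=h\bigwedge dx_i$. By \eqref{hurwitz} and Proposition \ref{trace},
$$w(h)+w(x_1)=A_w(\eta)-\dd_N(w)\geq\epsilon.$$
The image of the lifted arc in $U/N$ is defined over the field cut out by $\ov\rho:\Gal_K\to G/N$. Apply Lemma \ref{volume}(ii) to an open subset of $U/N$. It shows that the part of $\mathcal S$ with a given $\ov\rho$ has volume $O(q^{-\epsilon})$.

By Lemma \ref{count} there are $O(q^a)$ choices for $\ov\rho$, where
$$a=\log_p|\ov I^{\,0+}|+\int_0^\infty\log_p|\ov I^{\,u}|\,du$$
and $\ov I^{\,u}$ is the image of $I^u$ in $G/N$. We have $f_0\geq12a+9$. This holds by assumption if $a=0$, and by Lemma \ref{large} otherwise. So \eqref{b2} is $O(q^{a-(f_0+3)/12})=O(q^{-1})$.

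\smallskip
\underline{Step 5}: wild types with $f_0\leq8$. Now $b(I^{0+})\leq7<2(p-1)$. So the non-trivial part of the faithful representation $H^1(C_0)$ of $I^{0+}$ consists of the conjugates of a single character of order $p$. Hence $I^{0+}=\langle\sigma\rangle$ has order $p\leq7$, and $b(\langle\sigma\rangle)=p-1$. Write $I=\langle\sigma\rangle\rtimes T$, and write $\eta$ as in Lemma \ref{chain}.

Let $u$ be the positive jump of the type. The Swan conductor $j=(p-1)u$ is a positive integer. By Lemma \ref{count} there are $O(q^{\lceil j/p\rceil})$ choices for $\rho$, and
$$\lceil j/p\rceil\leq\mu:=\frac{j+p-1}p=\frac{(p-1)(u+1)}{p},\qquad \mu\geq1.$$
Fix $\rho$. The lower jump of $L/K$ is $|T|u$, so $v(\sigma y-y)\geq v(y)+u/p$ for all $y\in L$. The values of $z$ lie in an eigenspace of $T$ in $L$. This eigenspace is a line over $L^T$, and $L^T$ is totally ramified of degree $p$ over the unramified extension $L^I$ of $K$. We can therefore write
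$$z=\sum_{l=0}^{p-1}y_l\beta_l,\qquad y_l\in\OO_{L^I},\qquad v(\beta_l)\geq w(z)+\frac lp,$$
where the $\beta_l$ are constants and the $y_l$ are linear functions of $z$. Then
$$\bigwedge_{i<r}d(\sigma^iz)=\sum_{l_1<\dots<l_r}\det\big((\sigma-1)^i\beta_{l_{i'}}\big)_{i,i'}\,dy_{l_1}\wedge\dots\wedge dy_{l_r}.$$
Each determinant has valuation at least $r\,w(z)+\binom r2\frac{u+1}p\geq r\,w(z)+\frac32\mu$. Expand the $y_l$ in an $\OO_K$-basis of $\OO_{L^I}$, and expand $z_{r+1},\dots,z_n$ as in the proof of Lemma \ref{volume}. By part (i) of that lemma and by Lemma \ref{chain}, the part of $\mathcal S$ with the given $\rho$ has volume $O(q^{-\epsilon-3\mu/2})$.

Thus $\vol(\mathcal S)=O(q^{-\epsilon-1/2})$. Since $f_0\geq5$, the contribution \eqref{b2} is $O(q^{-7/6})$. This was the last case.
\end{proof}

\begin{Remark}
The proof does not use the assertion of \cite[Thm. 1.4]{BFV} and \cite[Thm. A]{CMKV} that Caporaso's compactification has canonical singularities. Indeed the vanishing along $\Delta_1$ in Step 3 is needed already over $\mathbb C$. Let $(E,P)$ be an elliptic tail with an automorphism of order six. Since $H^1(\OO_E)\cong T_PE$ equivariantly, the automorphism acts on $T_PE$, $H^1(T_E)$ and $H^1(\OO_E)$ by $\zeta$, $\zeta^2$ and $\zeta$. The Reid--Tai sum is then $2/3$. In \cite[\S 4]{BFV} the last eigenvalue is taken to be $\zeta^{-1}$. Theorem \ref{known} is not affected, since our argument includes characteristic zero.
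\end{Remark}

\section{The Iitaka dimension of $14\lambda-2\delta$}\label{sec-iitaka}

The aim of this section is to prove Theorem \ref{iitaka}. Over $\mathbb C$, the Iitaka dimension of $\Lambda$ on $\Mgbar$ is the right hand side of \eqref{table}, by \cite[Thm. 1.6]{BFV}. The stack $\Mgbar$ is smooth and proper over $\Z$, so $h^0(m\Lambda)$ can only increase under reduction modulo $p$. This gives the lower bounds, and it settles the case $g\geq12$. It remains to prove the upper bounds for $7\leq g\leq11$.

\begin{Lemma}\label{k3}
For $7\leq g\leq11$ there is a K3 surface $S$ over $k$ with a very ample divisor $H$ of genus $g$ such that $c_1(H)\neq0$ in $H^1(\Omega_S)$, and such that $h^0(\Omega_S(H))$ equals $1$ if $g=10$ and $0$ otherwise.
\end{Lemma}

\begin{proof}
Let $D\subset\PP^5$ be a rational normal curve of degree $g-4$ if $g\leq9$, and an elliptic normal curve of degree $g-5$ if $g\geq10$, in each case inside its linear span. It is projectively normal and cut out by quadrics. We claim that three general quadrics through $D$ meet in a smooth surface $S$. Along $D$ this holds because $N_D^\vee(2)$ is globally generated of rank four.

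Let $\varphi$ be the map on $\PP^5\setminus D$ defined by the quadrics through $D$. Suppose that $d\varphi$ kills the direction of a line $l$ at a point $x$. Then the quadrics restrict on $l$ either to the multiples of one form, or to a pencil without base points. In the first case $l$ is a secant or tangent line of $D$.

In the second case $l\cap D=\emptyset$. The linear forms vanishing on $l$ then give a base point free subspace $V\subset H^0(\OO_D(1))$, of dimension at least three if $D$ is elliptic. The kernel $M$ of $V\otimes\OO_D\to\OO_D(1)$ has no sections, so all its non-zero subsheaves have negative degree. Looking at the kernel of a map $M\to\omega_D(-1)$, we see that such a map is zero. So $H^1(M(1))=0$, and $V\otimes H^0(\OO_D(1))\to H^0(\OO_D(2))$ is onto. Then the quadrics through $D$ restrict onto $H^0(\OO_l(2))$, a contradiction.

Since $D$ is not planar, $d\varphi$ has rank $5$ off the secant threefold of $D$, and rank at least $4$ on it. The triples of quadrics whose intersection is singular at $x$ have codimension $\operatorname{rk}d\varphi_x+1$. A dimension count now proves the claim.

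Let $A$ be the hyperplane class of $S$ and put $H=A+D$, so that $H^2=2g-2$. The system $|H|$ contains $D+|A|$, and it cuts on $D$ a complete very ample system. So it separates all subschemes of length two. We have $H\cdot D\in\{1,2,3\}$ if $D$ is rational, and $H\cdot(A-D)=8$ if $D$ is elliptic. Hence $c_1(H)\neq0$.

Since $D$ is linearly normal, $H^1(D-A)=H^1(A-D)^\vee=0$. The conormal and Euler sequences then give
$$H^0(\Omega_S(H))=H^0(\Omega_{\PP^5}|_S(H))=\ker\big(H^0(A)\otimes H^0(D)\to H^0(H)\big).$$
This kernel is zero if $D$ is rational. If $D$ is elliptic, it equals $H^0(A-D)$ by the base point free pencil trick. That space has dimension $1$ for the quintic and $0$ for the sextic.
\end{proof}

Since $c_1(H)\neq0$, the cup product $H^1(T_S)\to H^2(\OO_S)$ with this class is onto. So $(S,H)$ has a smooth deformation space of dimension $19$ (\cite{Del}). Let $T$ be a smooth connected base of an algebraic family realizing it. We shrink $T$ so that on every fiber $H$ is very ample, $c_1(H)\neq0$, $H^0(\Omega_S)=0$, and $h^0(\Omega_S(H))$ does not increase.

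Let $\PP\to T$ be the bundle of linear systems $|H|$. Consider the sequence $0\to T_S(-C)\to T_S(-\log C)\to T_C\to0$ for a smooth $C\in|H|$. It shows that the cokernel of the differential of $\PP\dashrightarrow\mathcal M_g$ injects into $H^2(T_S(-H))=H^0(\Omega_S(H))^\vee$. Hence this map is dominant if $g\neq10$, and its image has codimension at most one if $g=10$.

\begin{Lemma}\label{pencil}
All the members of a general pencil $B\subset|H|$ are integral. The induced map $B\to\UU_g$ satisfies $\lambda\cdot B=g+1$, $\delta\cdot B=6g+18$ and $\Lambda\cdot B=2(g-11)$.
\end{Lemma}

\begin{proof}
Every component of a member passes through a base point, where the member is smooth. So all members are reduced. A reducible one is a sum $C_1+C_2$ of connected reduced curves. By Riemann--Roch, such sums have codimension $C_1\cdot C_2-1$ in $|H|$.

Suppose that $C_1\cdot C_2\leq2$. Then $C_i^2=-2$ would give $H\cdot C_i\leq0$, and $C_i^2=0$ would give a curve of genus one and degree at most two. So $C_i^2\geq2$, and the Hodge index theorem gives $H^2=8$, which is false. Hence a general pencil has no reducible member.

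The total space $\X\subset S\times B$ has class $H\boxtimes\OO(1)$, and this bundle restricts to $\omega_{\X/B}$. It follows that $\lambda\cdot B=h^0(H)=g+1$ and $\lambda_2\cdot B=2h^0(2H)-h^0(H)=7g-5$.
\end{proof}

\begin{Proposition}
If $7\leq g\leq9$, then $\kappa(\Lambda)=-\infty$. If $g=11$, then $\kappa(\Lambda)\leq19$.
\end{Proposition}

\begin{proof}
Sections of $m\Lambda$ extend to $\UU_g$, and the pencils $B$ cover a dense subset of $\mathcal M_g$. For $g\leq9$ we have $\Lambda\cdot B<0$, so all sections vanish. For $g=11$ we have $\Lambda\cdot B=0$. So the ratio of two sections is constant on the general fiber of $\PP\to T$. The field generated by these ratios therefore embeds in $k(T)$.
\end{proof}

\begin{Proposition}
If $g=10$, then $h^0(m\Lambda)\leq1$ for all $m>0$.
\end{Proposition}

\begin{proof}
We work on the open substack $\UU'\subset\UU_{10}$ of integral curves. By \cite{Mor}, $\Pic(\Mgbar)_\Q$ is generated by $\lambda$ and the boundary classes in every characteristic. So $\Pic(\UU')_\Q$ is generated by $\lambda$ and $\delta$.

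The class $\lambda$ is ample on the Satake compactification of $M_g$ (\cite[Ch. V]{FC}), whose boundary has codimension two. So any two points of $M_g$ lie on a complete curve, on which $\lambda$ is positive. It follows that an effective divisor on $\UU'$ has non-negative $\lambda$-coefficient, and that this coefficient is positive if the divisor meets $\mathcal M_{10}$.

Let $s$ be a non-zero section of $m\Lambda$. Since $\Lambda\cdot B=-2$, it vanishes on the image of $\PP$. The closure of this image is therefore a prime divisor $\KK\equiv a\lambda-b\delta$, with $a>0$. Write $\operatorname{div}(s)=r\KK+R$, where $R$ is effective and does not contain $\KK$. For a general pencil on a general $S$ we have $R\cdot B\geq0$, hence $\KK\cdot B<0$.

\smallskip
\underline{Claim 1}: $\KK\cdot B=-1$.

Let $\pi:\X\to B$ be the family, $\mathcal N$ its normal bundle in $S\times B$, and $\mathcal T=\mathcal Ext^1_\pi(\Omega_{\X/B},\OO_\X)$ its sheaf of first order deformations. A general point of $B$ is a smooth point of $\KK$. So the derivative of the equation of $\KK$ is a non-zero map $\mathcal T\to\OO_B(\KK)$. We have exact sequences
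\begin{gather*}
\pi_*\mathcal N\to\mathcal T\to R^1\pi_*(T_S|_\X)\xrightarrow{\ \beta\ }R^1\pi_*\mathcal N=H^2(\OO_S)\otimes\OO_B,\\
H^1(T_S)\otimes\OO_B\xrightarrow{\ \alpha\ }R^1\pi_*(T_S|_\X)\to H^2(T_S(-H))\otimes\OO_B(-1)\to0.
\end{gather*}
The sheaf $\pi_*\mathcal N$ is a quotient of $H^0(H)\otimes\OO_B(1)$. The map $\beta\alpha$ is the cup product with $c_1(H)$, so it is onto. Thus $\mathcal T$ is filtered by quotients of sums of copies of $\OO_B(1)$, $\OO_B$ and $\OO_B(-1)$. Hence $\KK\cdot B\geq-1$.

\smallskip
\underline{Claim 2}: $a\geq7$.

On $B$ we have $(\lambda,\delta)=(11,78)$. General pencils of plane sextics, and of curves of type $(3,6)$ on $\PP^1\times\PP^1$, also lie in $\UU'$. They have $(\lambda,\delta)=(10,75)$ and $(10,76)$. The divisor $\KK$ has integral degree on all three pencils, so $a$ and $b$ are integers. Now $11a-78b=-1$ gives $a\equiv7\pmod{78}$.

\smallskip
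By Claim 1 we have $r\geq2m$. By Claim 2, the $\lambda$-coefficient $14m-ra$ of $R$ is at most $0$. So $R$ does not meet $\mathcal M_{10}$. Thus no non-zero section of $m\Lambda$ vanishes at a point of $\mathcal M_{10}\setminus\KK$, which proves the proposition.
\end{proof}

This completes the proof of Theorem \ref{iitaka}. We finish the proof of Theorem \ref{main} with the small genera.

\begin{Proposition}\label{small}
If $2\leq g\leq6$, then $\pdg$ is separably unirational. In particular $\kappa(\pdg)=-\infty$.
\end{Proposition}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at $10-g$ general points. A general $C\in|-2K_S|$ is smooth of genus $g$, and $H^2(T_S(-C))=H^0(T_S)^\vee=0$. So the pairs $(S,C)$ dominate $M_g$ separably. We have $\dim|C|=3g-3\geq g+1$. Hence, for $r\in\{g,g+1\}$, the tuples $(S,C,x_1,\dots,x_r)$ with $x_i\in C$ form a variety birational to a projective bundle over $(\PP^2)^{10-g+r}$. We can choose $r$, the signs and $j$ so that $\omega_C^j(\sum\pm x_i)$ has degree $d$. This line bundle defines a separable dominant map to $\pdg$.
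\end{proof}

\end{document}
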